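\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{{\rm d}}
\newcommand{\OO}{{\rm O}}
\newcommand{\Lh}{\hat{\bm L}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Analytical inspiral of eccentric binaries with arbitrarily oriented spins
at the first post-Newtonian order in Einstein-Cartan theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secular inspiral of a compact binary is solved at the first post-Newtonian order in Einstein-Cartan theory, for every eccentricity below unity and for spins of arbitrary direction. The orbital decay is a finite sum of hypergeometric functions. The coalescence time and the phases are explicit, geometrically convergent series. Both the convergence rate and the post-Newtonian error are uniform in the eccentricity. For unequal masses the spins enter through four constants. For nearly equal masses the problem is reduced to quadratures by a conserved area. For black holes this area is an exact first integral of the precession-averaged equation at any mass ratio, and it gives the spin tilts at infinite separation as a single integral. The results also hold in general relativity, where they extend the leading spin-orbit and spin-spin phasing from the eighth order in the eccentricity to all orders. Finally, we show that an eccentric orbit does not become circular in a finite time, contrary to an earlier finding.
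\end{abstract}

\section{Introduction}

Gravitational-wave (GW) astronomy draws most of its information on compact binaries from the phase of the signal, which accumulates over many revolutions. The phase depends on the masses, the spins, and the eccentricity of the source. The last two carry a record of how the binary was formed, so that formulas accounting for both are needed in General Relativity (GR) as well as in its extensions.

The study of the orbital decay goes back to Peters \cite{Peters}, who equated the losses of energy and angular momentum to the quadrupole fluxes and integrated the result with the eccentricity as independent variable. For spinless bodies this strategy has since provided the Newtonian phase in hypergeometric form \cite{Mikoczi12}, its first post-Newtonian (1PN) correction \cite{Mikoczi15}, and a 3PN model based on long expansions in the eccentricity \cite{MooreYunes}.

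For spinning bodies the secular equations are known \cite{GPV,Klein}. Their spin-spin part has been completed only recently by Morras \cite{Morras}, who included a radiation-reaction torque on the spins. Much less is known about their solution. Waveform models integrate them numerically \cite{EFPE}, and the spin dependence of the merger time has been described through approximate correction factors \cite{Zwick}. The most advanced analytical phasings we know are those of Sridhar et al. \cite{Sridhar} (aligned spins, 3PN) and of Bhattacharyya and Sridhar \cite{BS} (precessing spins, 2PN). Both are expansions in the initial eccentricity $e_0$ which stop at $e_0^8$, and the second predates Ref.~\cite{Morras}. The slow evolution of black-hole (BH) spins obeys the precession-averaged equation of Refs.~\cite{Kesden,Gerosa}, which is also integrated numerically \cite{JM}.

In Einstein-Cartan (EC) theory the quantum spin of matter sources the torsion of spacetime \cite{Hehl}. The 1PN dynamics and radiative moments of bodies made of a Weyssenhoff fluid have been derived in Refs.~\cite{BD,BDU,DB}. On this basis, De Falco, Battista, Usseglio, and Capozziello \cite{DBUC} have built a back-reaction model for spins perpendicular to the orbital plane. They treat the eccentric stage numerically, join it to a circular stage at a finite ``circularization time'', and obtain the phase analytically for circular orbits only.

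In this paper we remove the restriction on the spin directions and solve the model analytically at all eccentricities. The main result is the solution \eqref{traj}, \eqref{H}, \eqref{obs}--\eqref{series}, with the uniform error bound \eqref{bound}. It contains the leading spin-orbit (SO) and spin-spin (SS) terms of the GR phasing to all orders in $e_0$. A second result is the first integral \eqref{area} of the precession-averaged spin evolution. To the best of our knowledge, both are new in GR too. The secular equations from which we start are equivalent to known GR ones. We rederive their spin terms in variables that make them polynomial, because the solution relies on this property.

The plan is the following. Section~\ref{sec:prel} collects the inputs and the hypotheses. In Sec.~\ref{sec:model} we set up the model and solve it. Its consequences for the signal, and comparisons with known limits, are given in Sec.~\ref{sec:signal}. We conclude in Sec.~\ref{sec:end}. The flux averages are worked out in Appendix~\ref{app}.

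\subsubsection*{Notations and conventions}
We set $G=c=M=1$, where $M=m_1+m_2$. The labels $A\neq B$ denote the two bodies, and $X_A=m_A/M$, $\nu=X_1X_2$, $\delta=X_1-X_2\geq0$. The energy $E$ and the orbital angular momentum $\bm L=L\Lh$ are per unit reduced mass. The subscript $\perp$ denotes the projection orthogonal to $\Lh$. Angular brackets on indices denote the symmetric-trace-free part, a superscript $(l)$ the $l$th time derivative, and a prime the derivative of a function with respect to its argument.

\section{Preliminaries}
\label{sec:prel}

We first recall the conservative dynamics (Sec.~\ref{sec:cons}), and then describe the coupling to the radiation (Sec.~\ref{sec:reac}).

\subsection{Binary systems in Einstein-Cartan theory}
\label{sec:cons}

Consider two Weyssenhoff bodies with quantum spins $\bm s_A$, subject to the Frenkel condition. At 1PN order their equations of motion and radiative moments coincide with those of GR pole-dipole bodies having angular momenta $2\bm s_A$ (see Sec.~II of Ref.~\cite{DB}). With $\bm a_A:=2\bm s_A/X_A$, the spin part of the reduced Hamiltonian is therefore \cite{BOC}
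\begin{equation}\label{Hspin}
H_{\rm spin}=\frac{\bm L}{R^3}\cdot\sum_A\Big(2X_A+\frac32X_B\Big)\bm a_A+\frac{3Q_{ij}R^iR^j}{2R^5},
\qquad
Q_{ij}:=2a_1^{\langle i}a_2^{j\rangle}+\sum_A\kappa_A\,a_A^{\langle i}a_A^{j\rangle},
\end{equation}
where $\bm R$ is the separation. We have allowed for spin-induced quadrupoles through the constants $\kappa_A$ \cite{Poisson}. The model of Ref.~\cite{DBUC} has $\kappa_A=0$. The Kerr value $\kappa_A=1$ is relevant to EC theory as well, since torsion vanishes in vacuum.

Our expansion parameter is $v:=1/L$, and we take $a_A=\OO(1)$, as is appropriate for compact bodies. The terms of order $c^{-2}$ in EC theory are then of relative order $v^2$ (spinless), $v^3$ (SO), and $v^4$ (SS). As in Ref.~\cite{DBUC}, we work to first order in each of them. The spin-dependent terms which are left out start at order $v^5$.

\subsection{Radiative moments and reaction}
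\label{sec:reac}

In harmonic coordinates, with $\bm V=\dot{\bm R}$ and $\bm S^*:=X_2\bm a_1+X_1\bm a_2$, the quadrupole moments are \cite{DB,DBUC}
\begin{subequations}\label{moments}
\begin{align}
I_{ij}&=\nu R^{\langle i}R^{j\rangle}+\frac{4\nu}{3}\Big[2(\bm V\times\bm S^*)^{\langle i}R^{j\rangle}-(\bm R\times\bm S^*)^{\langle i}V^{j\rangle}\Big]+\dots,\\
J_{ij}&=\nu B^{\langle i}R^{j\rangle},\qquad \bm B:=-\delta\,\bm L+\tfrac32(\bm a_1-\bm a_2).
\end{align}
\end{subequations}
The dots stand for the spinless 1PN terms and for the quadrupoles of the bodies, which vary too slowly to radiate at our order.

For misaligned spins the balance equations do not tell how the loss of angular momentum is shared between the orbit and the spins. We therefore assume the usual multipolar reaction Hamiltonian
\begin{equation}\label{Hreac}
\nu H_{\rm reac}=\frac15I_{ij}I^{(5)}_{ij}(t)-\frac1{189}I_{ijk}I^{(7)}_{ijk}(t)+\frac{16}{45}J_{ij}J^{(5)}_{ij}(t),
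\end{equation}
where the differentiated moments are treated as external fields. After integrations by parts, it returns the balance equations with the fluxes $\mathcal F$ and $\mathcal G$ of Ref.~\cite{DBUC}. This coupling is established in GR \cite{Blanchet97,Maia}. In EC theory it is a hypothesis, as the balance equations are in Ref.~\cite{DBUC}. For aligned spins only the latter are needed.

We also adopt the standard adiabatic approximation, i.e., we average over the radial motion, the periastron advance, and the spin precession. This presupposes that $E$ changes little during each of these cycles.

\section{Back-reaction model for generic orbits and spins}
\label{sec:model}

We proceed in three steps. In Sec.~\ref{sec:secular} we obtain decay equations in which the spins appear through four scalars. In Sec.~\ref{sec:spins} we determine the evolution of these scalars. In Sec.~\ref{sec:solution} we integrate the decay equations.

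\subsection{Secular equations}
\label{sec:secular}

\subsubsection{Orbital variables}

Let $\xi_A:=\Lh\cdot\bm a_A$. The four scalars are
\begin{subequations}\label{scalars}
\begin{align}
S&:=X_1\xi_1+X_2\xi_2, &
q&:=\tfrac32Q_{ij}\hat L^i\hat L^j=3\xi_1\xi_2-\bm a_1\cdot\bm a_2+\tfrac12\textstyle\sum_A\kappa_A(3\xi_A^2-a_A^2),\\
S^*&:=X_2\xi_1+X_1\xi_2, &
d&:=(\xi_1-\xi_2)^2+\tfrac76\,|\bm a_{1\perp}-\bm a_{2\perp}|^2 .
\end{align}
\end{subequations}
We collect all the corrections in six small quantities $\epsilon_P=\lambda_Pv^{n_P}$, with $P=1,\dots,6$:
\begin{equation}
(\epsilon_P):=(v^2,\ \nu v^2,\ Sv^3,\ S^*v^3,\ qv^4,\ dv^4),\qquad \epsilon:=\sum_P|\epsilon_P| .
\end{equation}

Let $\Lambda$ be the sum of $L$ and the radial action, and $\ell$ the conjugate mean anomaly. On a Kepler orbit, $\av{R^iR^j/R^5}=(\delta^{ij}-\hat L^i\hat L^j)/(2\Lambda^3L^3)$. Adding the average of Eq.~\eqref{Hspin} to the 1PN Delaunay Hamiltonian \cite{DS}, we get
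\begin{equation}\label{Delaunay}
E=-\frac1{2\Lambda^2}\left[1+\frac6{\Lambda L}-\frac{15-\nu}{4\Lambda^2}-\frac{4S+3S^*}{\Lambda L^2}+\frac q{\Lambda L^3}\right].
\end{equation}
From now on $\bm L$ and $\bm a_A$ are the mean variables of this Hamiltonian. Circular orbits have $\Lambda=L$, and hence energy
\begin{equation}
E_{\rm circ}=-\frac{v^2}2\Big(1+\sum_P\epsilon_P\,\mathcal E_P\Big),\qquad
(\mathcal E_P)=\big(\tfrac94,\tfrac14,-4,-3,1,0\big).
\end{equation}
We define the squared eccentricity by
\begin{equation}\label{zdef}
z\equiv e^2:=1-E/E_{\rm circ}.
\end{equation}
It is a constant of the conservative motion. It equals $0$ on circular orbits and $1$ on marginally bound ones.

Let $\theta$ be the mean orbital phase, measured in a frame which follows $\Lh$ without rotating around it. The mean motion is $\omega=\partial E/\partial\Lambda=(-2E)^{3/2}[1+(15-\nu)E/4]$, and $K:=\dd\theta/\dd\ell=1+\omega^{-1}\partial E/\partial L$. Therefore, each of the quantities $\mathcal O\in\{\ell,\theta,t\}$ obeys
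\begin{equation}\label{rates}
\frac{\dd\mathcal O}{\dd\ell}=\frac{v^{5-k}}{(1-z)^p}\Big(1+\sum_P\epsilon_PW_P\Big),
\end{equation}
with
\begin{subequations}\label{W}
\begin{align}
\ell:&\quad k=5,\quad p=0,\quad W_P=0,\\
\theta:&\quad k=5,\quad p=0,\quad (W_P)=\big(3,0,-4,-3,\tfrac32,0\big),\\
t:&\quad k=8,\quad p=\tfrac32,\quad (W_P)=\big(-\tfrac32-\tfrac{15}8z,\,-\tfrac12+\tfrac18z,\,6,\,\tfrac92,\,-\tfrac32,\,0\big).
\end{align}
\end{subequations}

\subsubsection{Averaged losses}
\label{sec:losses}

The rates of change of $E$ and $L$ produced by Eq.~\eqref{Hreac}, averaged over $\ell$, are rotational scalars. Through order $v^4$ their spin-dependent terms are of three kinds: terms linear in one spin, terms linear in $Q_{ij}$, and the coupling of the spin part of $J_{ij}$ with itself. Indeed, the product of an SO term with a spinless 1PN term is $\OO(v^5)$. The product of two SO terms is $\OO(v^6)$, or $\OO(v^5)$ if they are joined by a Poisson bracket of the spins.

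The periastron advances with respect to $\bm a_{A\perp}$ at the rate $[3-X_B(2X_A+\frac32X_B)]v^2\omega\geq\frac32v^2\omega$. The two relative angles thus turn in the same sense, and neither they nor their sum can be stationary. We may then average over the direction of the periastron, which is the same as averaging over rigid rotations of the spins around $\Lh$. In the terms of the first two kinds, linearity reduces this operation to
\begin{equation}
\bm a_A\to\xi_A\Lh,\qquad Q_{ij}\to q\,\hat L^{\langle i}\hat L^{j\rangle}.
\end{equation}
These terms are consequently fixed by the aligned problem, where the balance equations apply. The third kind depends only on $d$, as shown in Appendix~\ref{app}. The outcome is
\begin{equation}\label{losses}
\frac{\dd E}{\dd\ell}=-\frac{32}5\nu v^7f,\qquad \frac{\dd L}{\dd\ell}=-\frac{32}5\nu v^4g,
\end{equation}
where $f=f_0+\sum_P\epsilon_Pf_P$ and $g=g_0+\sum_P\epsilon_Pg_P$ have coefficients which are polynomials in $z$.

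The spinless reaction force lies in the orbital plane and does not act on the spins. The remaining part of Eq.~\eqref{Hreac} is smaller by a factor $v^3$, while $a_A/L=\OO(v)$. Hence the reaction changes the angles among $\Lh,\bm a_1,\bm a_2$ directly by $\OO(v^2)$ per unit of $\ln v$. This affects $\epsilon_P$ only at order $v^5$. Differentiating $v=1/L$ and Eq.~\eqref{zdef}, we obtain the \emph{decay equations}
\begin{equation}\label{decay}
\frac{\dd v}{\dd\ell}=\frac{32}5\nu v^6g,\qquad
\frac{\dd z}{\dd\ell}=-\frac{32}5\nu v^5z\,b,\qquad b=b_0+\sum_P\epsilon_Pb_P,
\end{equation}
with
\begin{subequations}\label{bdef}
\begin{align}
zb_0&=2[f_0-(1-z)g_0],\\
zb_P&=2[f_P-(1-z)g_P]-\mathcal E_P\,[(2+n_P)(1-z)g_0+zb_0].
\end{align}
\end{subequations}
All the right-hand sides of Eq.~\eqref{bdef} turn out to vanish at $z=0$, which is a check on the fluxes. The resulting polynomials are listed in Table~\ref{tab}.

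\begin{table}[ht]
\centering
\caption{Coefficients of the decay equations \eqref{decay}.}
\label{tab}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|l|l|}
\hline
$P$&$\lambda_P$&$n_P$&$g_P$&$b_P$\\ \hline
0&&&$1+\frac78z$&$\frac{19}3+\frac{121}{48}z$\\
1&$1$&2&$\frac{1777}{336}+\frac{4799}{672}z+\frac{4283}{2688}z^2$&$\frac{5557}{112}+\frac{14085}{448}z+\frac{3653}{896}z^2$\\
2&$\nu$&2&$-\frac94-\frac{817}{96}z-\frac{71}{48}z^2$&$-\frac{235}{12}-\frac{7145}{192}z-\frac{395}{96}z^2$\\
3&$S$&3&$-\frac{241}{12}-\frac{65}2z-\frac{99}{32}z^2$&$-\frac{797}4-\frac{3605}{24}z-\frac{263}{32}z^2$\\
4&$S^*$&3&$-\frac{57}4-\frac{263}{12}z-\frac{193}{96}z^2$&$-\frac{1685}{12}-\frac{3169}{32}z-\frac{241}{48}z^2$\\
5&$q$&4&$\frac{15}2+\frac{251}{16}z+\frac{63}{32}z^2$&$\frac{321}4+\frac{7523}{96}z+\frac{185}{32}z^2$\\
6&$d$&4&$\frac1{16}+\frac3{16}z+\frac3{128}z^2$&$\frac{15}{16}+\frac{45}{32}z+\frac{15}{128}z^2$\\ \hline
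\end{tabular}
\end{table}

The last two rows can be compared with Ref.~\cite{Morras}, whose variables in the SS sector are $y=v(1+qv^4)$ and $e^2=z$. In its notation they give
\begin{equation}
a_4^{\rm SS}=\tfrac{32}5\big[q(g_5-\tfrac52g_0)+d\,g_6\big],\qquad
b_4^{\rm SS}=\tfrac{32}5z\big[q(b_5-\tfrac{13}2b_0)+d\,b_6\big].
\end{equation}
These are exactly the periastron-independent parts of the sum of Eqs.~(22) and (34) there. The torque found in that work is thus included.

\subsection{Evolution of the spins}
\label{sec:spins}

For aligned spins the scalars \eqref{scalars} are constant, and one can pass directly to Sec.~\ref{sec:solution}. In general we need their precession averages as functions of $v$, with an error $\OO(v^2)$ for $S,S^*$ and $\OO(v)$ for $q,d$.

\subsubsection{Precession-averaged equations}

The Hamiltonian \eqref{Delaunay} gives
\begin{equation}\label{prec}
\frac{\dd\bm a_A}{\dd\ell}=X_Bv^3\Big(\Omega_A\Lh+\frac12\bm a_B\Big)\times\bm a_A,\qquad
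\frac{\dd\Lh}{\dd\ell}=v^4(\Omega_1\bm a_1+\Omega_2\bm a_2)\times\Lh,
\end{equation}
where $\Omega_A:=(2X_A+\frac32X_B)/v-\frac32(\xi_B+\kappa_A\xi_A)$. Let $\varphi$ be the angle from $\bm a_{1\perp}$ to $\bm a_{2\perp}$, and set
\begin{equation}
C+{\rm i}T:=a_{1\perp}a_{2\perp}{\rm e}^{{\rm i}\varphi},\qquad
\Pi:=\tfrac12(\kappa_1\xi_1^2+\kappa_2\xi_2^2)+\xi_1\xi_2,\qquad
\mathcal U:=C+\xi_1\xi_2+X_2\Pi .
\end{equation}
We further introduce
\begin{equation}\label{XiK}
\Xi:=\xi_1+\xi_2-v\Pi,\qquad
\mathcal K:=S+v\,\bm a_1\cdot\bm a_2-X_2\Xi=\delta\,\xi_1+v\,\mathcal U .
\end{equation}
Taking scalar products in Eq.~\eqref{prec}, we find
\begin{equation}\label{xidot}
\frac{\dd\xi_1}{\dd\ell}=\frac32v^3T\frac{\partial\Xi}{\partial\xi_2},\qquad
\frac{\dd\xi_2}{\dd\ell}=-\frac32v^3T\frac{\partial\Xi}{\partial\xi_1},\qquad
v\frac{\dd(\bm a_1\cdot\bm a_2)}{\dd\ell}=-\frac{\dd S}{\dd\ell}.
\end{equation}
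Thus $\Xi$ and $\mathcal K$ are conserved at fixed $v$. This is the known integrability of the precession equations, see Ref.~\cite{Racine} for BHs and Ref.~\cite{Colin} for other bodies. During the inspiral the two quantities change only through their explicit dependence on $v$, so that
\begin{equation}\label{PA}
\frac{\dd\Xi}{\dd v}=-\av\Pi,\qquad \frac{\dd\mathcal K}{\dd v}=\av{\mathcal U}.
\end{equation}
In this subsection the brackets denote the average over one precession cycle. The direct action of the reaction on the spins would add $\OO(v)$ to the right-hand sides, which is below the accuracy we need. The eccentricity does not appear, as already noticed for BHs in Ref.~\cite{Yu}.

\subsubsection{Unequal masses}
\label{sec:unequal}

Fix $\delta>0$, and let $\bar\xi_A:=\av{\xi_A}$. By Eq.~\eqref{XiK}, $\xi_A-\bar\xi_A=\OO(v)$. Moreover, Eq.~\eqref{prec} gives $\dd T/\dd\ell=\frac32\delta v^2C+\OO(v^3)$, whose average shows that $\av C=\OO(v)$. The average of Eq.~\eqref{XiK} is
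\begin{equation}\label{XiKav}
\Xi=\bar\xi_1+\bar\xi_2-v\av\Pi,\qquad \mathcal K=\delta\,\bar\xi_1+v\av{\mathcal U}.
\end{equation}
The right-hand sides of Eq.~\eqref{PA} are bounded. Hence $\Xi$ and $\mathcal K$ are constant up to $\OO(v)$ along the inspiral, and so are $\bar\xi_A$, $\av\Pi$, and $\av{\mathcal U}$. Inserting this back into Eq.~\eqref{PA}, we get
\[
\Xi={\rm const}-v\av\Pi+\OO(v^2),\qquad \mathcal K={\rm const}+v\av{\mathcal U}+\OO(v^2).
\]
A comparison with Eq.~\eqref{XiKav} proves that \emph{the mean projections $\bar\xi_A$ are constant up to $\OO(v^2)$}. Subtracting Eq.~\eqref{XiKav} from Eq.~\eqref{XiK}, we find them from the initial data with the same accuracy:
\begin{equation}
\bar\xi_1=\xi_1+\frac v\delta\,\bm a_{1\perp}\cdot\bm a_{2\perp},\qquad
\bar\xi_2=\xi_2-\frac v\delta\,\bm a_{1\perp}\cdot\bm a_{2\perp}.
\end{equation}
In the decay equations we may therefore use the four constants
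\begin{subequations}\label{constants}
\begin{align}
S&=X_1\bar\xi_1+X_2\bar\xi_2,&
q&=2\bar\xi_1\bar\xi_2+\tfrac12\textstyle\sum_A\kappa_A(3\bar\xi_A^2-a_A^2),\\
S^*&=X_2\bar\xi_1+X_1\bar\xi_2,&
d&=(\bar\xi_1-\bar\xi_2)^2+\tfrac76\textstyle\sum_A(a_A^2-\bar\xi_A^2).
\end{align}
\end{subequations}
These estimates require $v\,a_A\ll\delta$. We now lift this condition.

\subsubsection{A first integral for every mass ratio}
\label{sec:area}

Let first $\kappa_A=1$. Then Eq.~\eqref{xidot} shows that $\xi:=\xi_1+\xi_2$ is constant even when $v$ varies. The second of Eqs.~\eqref{PA} is then the precession-averaged equation of Refs.~\cite{Kesden,Gerosa}, with $\mathcal K$ in place of the total angular momentum. A configuration is a point $(\xi_1,\varphi)$, with
\[
\xi_-:=\max(-a_1,\xi-a_2)\leq\xi_1\leq\xi_+:=\min(a_1,\xi+a_2).
\]
On a level set of $\mathcal K$ we have, with $\xi_2=\xi-\xi_1$,
\begin{equation}
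C=C_{\mathcal K}(\xi_1):=\frac{\mathcal K-\delta\,\xi_1}v-\xi_1\xi_2-\frac{X_2\xi^2}2,\qquad
T^2=(a_1^2-\xi_1^2)(a_2^2-\xi_2^2)-C_{\mathcal K}^2 .
\end{equation}
The quartic terms cancel, so that $T^2$ is at most cubic in $\xi_1$. It is nonpositive at $\xi_\pm$, and thus positive on at most one subinterval. A regular level set is therefore a single precession cycle.

Consider the area of the region $\delta\,\xi_1+v\,\mathcal U\leq\mathcal K$ in the $(\xi_1,\varphi)$ plane,
\begin{equation}\label{area}
\mathcal A(\mathcal K,v)=2\int_{\xi_-}^{\xi_+}\arccos\left[\frac{-C_{\mathcal K}(\xi_1)}{\sqrt{(a_1^2-\xi_1^2)(a_2^2-\xi_2^2)}}\right]\dd\xi_1,
\end{equation}
where an argument outside $[-1,1]$ is replaced by the nearest endpoint. The $\varphi$-derivative of $\delta\,\xi_1+v\,\mathcal U$ is $-vT$. Differentiating under the integral sign, we get
\begin{equation}
\frac{\partial\mathcal A}{\partial\mathcal K}=\oint\frac{|\dd\xi_1|}{v|T|},\qquad
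\frac{\partial\mathcal A}{\partial v}=-\oint\mathcal U\,\frac{|\dd\xi_1|}{v|T|}.
\end{equation}
By Eq.~\eqref{xidot}, $\dd\xi_1/T=\frac32v^3(1-v\xi)\,\dd\ell$, and the factor multiplying $\dd\ell$ is constant on the cycle. It follows that $\partial_v\mathcal A=-\av{\mathcal U}\,\partial_{\mathcal K}\mathcal A$, and Eq.~\eqref{PA} gives
\begin{equation}
\frac{\dd\mathcal A}{\dd v}=0 .
\end{equation}
\emph{The area \eqref{area} is an exact first integral of the precession-averaged BH inspiral, for any mass ratio and eccentricity.} Since it increases with $\mathcal K$, it determines $\mathcal K(v)$. If $\delta>0$, the region tends to a strip $\xi_1\leq{\rm const}$ as $v\to0$. The spin projections at infinite separation are then
\begin{equation}\label{tilts}
\xi_{1\infty}=\xi_-+\frac{\mathcal A}{2\pi},\qquad \xi_{2\infty}=\xi-\xi_{1\infty},
\end{equation}
where $\mathcal A$ may be evaluated at any separation. This formula replaces the integration of a differential equation performed in Ref.~\cite{JM}. The argument is the classical one for adiabatic invariants \cite{Arnold}, applied to the surfaces of constant $\xi$. The closest work is Ref.~\cite{Colin}, which constructs action variables at fixed $L$ and uses a Liouville-type argument for ensembles of binaries.

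For other values of $\kappa_A$, the area bounded by the cycle is conserved to the order we need. Here we assume that the cycle stays away from separatrices and collinear configurations, so that it depends smoothly on its parameters. Equations \eqref{XiK} and \eqref{PA} give $\xi_1+\xi_2=\xi+\OO(v)$ with a constant $\xi$, and $\partial\Xi/\partial\xi_2=1+\OO(v)$. Dropping these two remainders changes every average by $\OO(v)$, and the previous computation yields $\dd\mathcal A/\dd v=\OO(v)\,\partial_{\mathcal K}\mathcal A$. Since $\partial_{\mathcal K}\mathcal A$ is of order $1/\max(\delta,v)$, the condition $\mathcal A={\rm const}$ fixes $\mathcal K(v)$ up to $\OO(v^2)$.

In either case $\Xi(v)$ follows from Eq.~\eqref{PA} by a quadrature. The relations
\begin{equation}\label{Sav}
\av S=\mathcal K+X_2\Xi-v\av{\bm a_1\cdot\bm a_2},\qquad \av{S^*}=\Xi+v\av\Pi-\av S,
\end{equation}
together with $\av q$ and $\av d$, provide the functions $\lambda_P(v)$ with the required accuracy.

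\subsection{Solution of the decay equations}
\label{sec:solution}

We take the $\lambda_P$ constant, which covers aligned spins for all masses and generic spins for unequal masses. The remaining case is treated in Sec.~\ref{sec:equal}. Define
\begin{equation}
\alpha=\frac3{19},\quad \beta=\frac{121}{304},\quad \eta=\frac{435}{2299},\quad \gamma=\alpha+\eta=\frac{42}{121},
\end{equation}
\begin{equation}
\sigma(z):=z^\alpha(1+\beta z)^\eta,\qquad
w:=\frac{121z}{304+121z},\qquad \tau:=\frac{425}{121}\,w .
\end{equation}
Then $z\sigma'/\sigma=g_0/b_0$, so that $v\sigma$ is the Newtonian integral of Peters. The whole range $0\leq z<1$ corresponds to $0\leq w<121/425$, i.e., to $0\leq\tau<1$.

Along the solutions of Eq.~\eqref{decay}, $\dd/\dd\ell=\frac{32}5\nu v^5\mathcal X$ with $\mathcal X:=gv\partial_v-zb\,\partial_z$. The Newtonian part $\mathcal X_0$ of this operator acts as
\begin{equation}
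\mathcal X_0\big[v^{-k}Y(z)\big]=-v^{-k}\mathcal D_kY,\qquad \mathcal D_kY:=zb_0Y'+kg_0Y .
\end{equation}
For $k>0$, the only solution of $\mathcal D_kY=\psi$ which is bounded at $z=0$ is
\begin{equation}\label{R}
\mathcal R_k[\psi](z):=\sigma(z)^{-k}\int_0^z\frac{\sigma(\tilde z)^k\,\psi(\tilde z)}{\tilde z\,b_0(\tilde z)}\,\dd\tilde z .
\end{equation}

\subsubsection{Orbital decay}

We look for a first integral of the form $\ln\mathcal C=\ln(v\sigma)+\sum_P\epsilon_PH_P(z)$. We have
\begin{equation}
\mathcal X\ln(v\sigma)=\sum_P\epsilon_Pr_P,\qquad
r_P:=\frac{g_Pb_0-g_0b_P}{b_0}=:\frac1{b_0}\sum_{j=0}^3\rho_{Pj}z^j,
\end{equation}
where the rational numbers $\rho_{Pj}$ follow from Table~\ref{tab}. The terms linear in $\epsilon_P$ cancel if $\mathcal D_{-n_P}H_P=r_P$. With the integrating factor $\sigma^{-n_P}$, this equation calls for the primitives
\[
\int z^{m-1}(1+\beta z)^{-h}\,\dd z=\frac{z^m}m\,{}_2F_1(h,m;m+1;-\beta z)
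=\frac{z^m\,{}_2F_1(1,h;m+1;w)}{m\,(1+\beta z)^h},
\]
where $m=j-n_P\alpha$ is never an integer, $h=2+n_P\eta$, and the last step is Pfaff's transformation. Solving for $v$, we obtain the trajectory
\begin{equation}\label{traj}
v(z)=\frac{\mathcal C}{\sigma(z)}\left[1-\sum_P\lambda_P\Big(\frac{\mathcal C}{\sigma(z)}\Big)^{n_P}H_P(z)\right],
\end{equation}
\begin{equation}\label{H}
H_P(z)=\frac1{b_0^2}\sum_{j=0}^3\frac{\rho_{Pj}\,z^j}{j-n_P\alpha}\;{}_2F_1\big(1,\,2+n_P\eta;\,1+j-n_P\alpha;\,w\big).
\end{equation}
The constant $\mathcal C$ is fixed by the initial data $(v_0,z_0)$. If $z_0=0$, then $z$ stays zero and $v$ itself serves as the parameter.

\subsubsection{Coalescence time and phases}

For each $\mathcal O\in\{\ell,\theta,t\}$, with the data of Eq.~\eqref{W}, we write
\begin{equation}\label{obs}
\mathcal O=\mathcal O_c-U,\qquad U:=\frac5{32k\nu v^k}\Big[Y_0(z)+\sum_P\epsilon_PY_P(z)\Big],
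\end{equation}
where the integration constant $\mathcal O_c$ is the formal value at the coalescence. Substitution in Eq.~\eqref{rates} gives
\begin{equation}\label{Yeq}
\mathcal D_kY_0=\frac k{(1-z)^p},\qquad
\mathcal D_{k-n_P}Y_P=\frac{kW_P}{(1-z)^p}-kg_PY_0-zb_PY_0' .
\end{equation}
Eliminating $Y_0'$ through the first equation, we can write the second as
\begin{equation}\label{Sigma}
\mathcal D_{k-n_P}Y_P=k\Sigma_P,\qquad \Sigma_P:=\frac{W_P-b_P/b_0}{(1-z)^p}-r_PY_0 .
\end{equation}
The last term is removed by the identity $\mathcal D_{k-n_P}(H_PY_0)=r_PY_0+kH_P(1-z)^{-p}$. Since $k-n_P\geq1$, the regular solutions are
\begin{equation}\label{Y}
Y_0=k\,\mathcal R_k\big[(1-z)^{-p}\big],\qquad
Y_P=-kH_PY_0+k\,\mathcal R_{k-n_P}\left[\frac{W_P-b_P/b_0+kH_P}{(1-z)^p}\right].
\end{equation}

We now carry out the integrals. In terms of $w$,
\[
z=\frac w{\beta(1-w)},\qquad \sigma\propto\frac{w^\alpha}{(1-w)^\gamma},\qquad
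1-z=\frac{1-\tau}{1-w},\qquad \frac1{b_0}=\alpha(1-w),\qquad \frac{\dd z}{zb_0}=\alpha\frac{\dd w}w .
\]
The numerators $\psi=1$ and $\psi=W_P-b_P/b_0+kH_P$ are holomorphic in the disc $|w|<1$. This is the point where the polynomial form of the decay equations is used. Termwise integration then gives, for $m>0$,
\begin{subequations}\label{series}
\begin{align}
\mathcal R_m\left[\frac\psi{(1-z)^p}\right]&=\alpha(1-w)^{m\gamma}\sum_{j=0}^\infty\frac{c_j\,w^j}{j+m\alpha}\;{}_2F_1(p,\,j+m\alpha;\,j+m\alpha+1;\,\tau),\\
\sum_{j=0}^\infty c_jw^j&:=(1-w)^{p-m\gamma}\,\psi .
\end{align}
\end{subequations}
The $c_j$ are obtained by multiplying binomial series with the Gauss series in Eq.~\eqref{H}. They are rational numbers, independent of masses, spins, and initial data. For the phases $p=0$, and the hypergeometric factor equals one.

The convergence is uniform in the eccentricity. Cauchy's estimate on the circle $|w|=363/425$ shows that $|c_j|w^j\leq{\rm const}\times3^{-j}$ for all $0\leq z<1$. The factor multiplying $c_jw^j$ is $\int_0^1y^{j+m\alpha-1}(1-\tau y)^{-p}\dd y$, which is positive and decreases with $j$. For $j=0$ it is comparable with $Y_0$, because both are of order $1$ if $p=0$ and of order $(1-z)^{-1/2}$ if $p=3/2$. Keeping $N$ terms thus leaves an error of at most ${\rm const}\times3^{-N}Y_0$, with a constant independent of $z$.

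\subsubsection{Uniform error estimate}

It remains to check that the terms of second order in $\epsilon_P$ do not grow as $z\to0$ or $z\to1$. On an exact solution of Eqs.~\eqref{rates} and \eqref{decay}, our construction leaves the residuals
\begin{subequations}\label{residual}
\begin{align}
\frac{\dd\ln\mathcal C}{\dd\ln v}&=\frac1g\sum_{P,P'}\epsilon_P\epsilon_{P'}\big(n_Pg_{P'}H_P-zb_{P'}H_P'\big),\\
\frac{\dd(\mathcal O+U)}{\dd\ell}&=-\frac{v^{5-k}}k\sum_{P,P'}\epsilon_P\epsilon_{P'}\big[(k-n_P)g_{P'}Y_P+zb_{P'}Y_P'\big].
\end{align}
\end{subequations}
The functions $H_P$ are analytic on the closed interval $[0,1]$, so the first line is $\OO(\epsilon^2)$.

For the second line, note that the kernel of $\mathcal R_m$ is positive, $g_0\geq1$, and $\mathcal R_m[g_0]=1/m$. Hence $|\mathcal R_m[\psi](z)|\leq m^{-1}\max_{[0,z]}|\psi|$. It follows that $Y_0$ and $Y_P$ are bounded by a constant times $(1-z)^{-p}$. By Eq.~\eqref{Sigma}, the same holds for $zY_P'$. The second line is therefore $\OO(\epsilon^2)\,\dd\mathcal O/\dd\ell$.

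Finally, $\epsilon$ increases at least as fast as $v^2$. Between any two instants we thus have
\begin{equation}\label{bound}
|\Delta\ln\mathcal C|\leq\Gamma\epsilon_f^2,\qquad
|\Delta\mathcal O+\Delta U|\leq\Gamma\epsilon_f^2\,\Delta\mathcal O,
\end{equation}
where $\epsilon_f$ is the final value of $\epsilon$, assumed to lie below a fixed threshold. \emph{The threshold and the constant $\Gamma$ do not depend on the eccentricity, the masses, or the duration of the inspiral.} In the counting of Ref.~\cite{DBUC}, the error is of relative order $c^{-4}$. The spin-dependent part of the residuals \eqref{residual} is of relative order $v^5$.

\subsubsection{Nearly equal masses}
\label{sec:equal}

When $\delta\lesssim v\,a_A$ and the spins are misaligned, the $\lambda_P$ are the functions of $v$ found in Sec.~\ref{sec:area}. We continue them as constants beyond the end of the inspiral. With $\tilde z$ the integration variable and $\tilde v:=v\sigma(z)/\sigma(\tilde z)$, the solution is obtained through the replacements
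\begin{equation}
\epsilon_PH_P\to\int_{z_0}^z\lambda_P(\tilde v)\,\tilde v^{n_P}\frac{r_P(\tilde z)}{\tilde z\,b_0(\tilde z)}\dd\tilde z,\qquad
\epsilon_PY_P\to k\,v^{n_P}\,\mathcal R_{k-n_P}\big[\lambda_P(\tilde v)\,\Sigma_P\big].
\end{equation}
Indeed, $\mathcal X_0\tilde v=0$, and $\tilde v=v$ at the upper limit of integration. The first-order terms therefore cancel as before. In this regime the inspiral is reduced to quadratures rather than to series.

\section{Spin contributions to the signal}
\label{sec:signal}

We now draw some consequences of the solution, first in the time domain and then in the frequency domain. We end by comparing it with the known expansions.

\subsection{Absence of a circularization time}

By Eq.~\eqref{decay}, $\dd\ln z/\dd\ln v=-b_0/g_0+\OO(\epsilon)$, and $b_0/g_0\leq19/3$ on $[0,1]$. Integrating, we find
\begin{equation}
e\geq e_0\,(v_0/v)^{19/6}\,[1-\OO(\epsilon)] .
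\end{equation}
An eccentric orbit thus remains eccentric throughout the PN regime. For aligned spins this applies to the radial eccentricity $e_R$ of Ref.~\cite{DBUC} as well, because $e_R$ and $e$ vanish on the same orbits.

The coefficients $\mathcal Q_{\rm 0PN}$, $\mathcal Q_{\rm 1PN}$, and $\mathcal Q_{\rm SO}$ of $\dd e_R/\dd t$ printed in Appendix~B of that paper diverge as $1/e_R$. Terms of this type can drive $e_R$ to zero in a finite time, but they are incompatible with Eq.~\eqref{decay}. No matching between an elliptic and a circular stage is needed, since Eq.~\eqref{obs} covers the whole inspiral.

\subsection{Frequency domain: stationary phase approximation}

In the frame which follows the orbital plane, the leading-order waveform is a sum of harmonics ${\rm e}^{-{\rm i}(j\ell+m\theta)}$ \cite{Klein}. For a harmonic of positive and increasing frequency, the Fourier frequency $F$ and the Fourier phase are
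\begin{equation}\label{SPA}
2\pi F=(j+mK)\,\omega,\qquad \Psi_{jm}=2\pi Ft-j\ell-m\theta-\frac\pi4 .
\end{equation}
Equations \eqref{traj} and \eqref{obs} make both of them explicit functions of $z$. This is the stationary phase in parametric form, with no expansion in the eccentricity.

In GR, the terms through 2PN order which we have omitted do not depend on the spins. Their products with the spin terms are of order $v^5$ or higher. The terms $P=3,\dots,6$ of our solution are therefore the complete spin dependence of the secular GR phasing through 2PN order.

\subsection{Limiting cases}

Let $x:=(K\omega)^{2/3}$. On circular orbits Eq.~\eqref{Yeq} gives $Y_0=1$ and $Y_P=k(W_P-g_P)/(k-n_P)$. For $j=0$ and $m=2$ we obtain
\begin{align}
\Psi_{02}={}&2\pi Ft_c-2\theta_c-\frac\pi4+\frac3{128\nu x^{5/2}}\bigg[1+\Big(\frac{3715}{756}+\frac{55}9\nu\Big)x\notag\\
&+\Big(\frac{113}3S+25S^*\Big)x^{3/2}-\Big(50q+\frac58d\Big)x^2\bigg].
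\end{align}
The 1PN and SO terms agree with Sec.~4.1 of Ref.~\cite{DBUC}. In the notation of that paper, the SS term is proportional to $\xi_z^2+156\,s_{1z}s_{2z}$. The coefficient $12$ printed there should thus read $156$.

For small eccentricity we can compare with Ref.~\cite{Sridhar}, which uses $x$ and the time eccentricity $e_t$. In the SO sector, $x=v^2(1-z)[1-\frac53(4S+3S^*)v^3]$, and the parametrization of Ref.~\cite{DB} gives $e_t^2=z+z(1-z)S^*v^3$. From $H_3(0)=-\frac{1297}{342}$ and $H_4(0)=-\frac{301}{114}$ we get
\begin{equation}\label{smalle}
e_t^2\propto x^{-19/6}\Big[1+\Big(\frac{157}{54}S+\frac{17}9S^*\Big)x^{3/2}\Big],
\end{equation}
in agreement with Eq.~(9a) there. For the phase $\theta$, Eq.~\eqref{Yeq} gives $Y_0=1-\frac{105}{272}z+\dots$ and $Y_3=\frac{965}{24}-\frac{1537}{544}z+\dots$. Keeping only the coupling $S$, we find
\begin{equation}
\theta_c-\theta=\frac1{32\nu x^{5/2}}\Big[1-\frac{785}{272}e_t^2+\Big(\frac{565}{24}-\frac{32531}{1632}e_t^2\Big)Sx^{3/2}+\OO(e_t^4)\Big].
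\end{equation}
After inserting Eq.~\eqref{smalle}, the relative SO correction to the eccentric term has the coefficient
\[
\frac{272}{785}\cdot\frac{32531}{1632}+\frac{157}{54}=\frac{208012}{21195},
\]
which is the value in Eq.~(1) of Ref.~\cite{Sridhar}.

The opposite limit is beyond the reach of an expansion in $e_0$. As $z\to1$, we have $\mathcal R_m[\psi(1-z)^{-3/2}]\simeq2\psi(1)/[b_0(1)\sqrt{1-z}]$. Hence $Y_P/Y_0\to W_P(1)-b_P(1)/b_0(1)$, and the coalescence time becomes
\begin{align}
t_c-t\simeq\frac3{85\,\nu v^8\sqrt{1-e^2}}\bigg[&1-\Big(\frac{22083}{1700}-\frac{4423}{680}\nu\Big)v^2+\Big(\frac{39437}{850}S+\frac{13647}{425}S^*\Big)v^3\notag\\
&-\Big(\frac{17057}{850}q+\frac{189}{680}d\Big)v^4\bigg].
\end{align}

\section{Conclusions}
\label{sec:end}

We have extended the 1PN back-reaction model of EC theory to spins of arbitrary direction, and we have solved it without expanding in the eccentricity. With the variable \eqref{zdef} the decay equations are polynomial. Their solution is given by Eqs.~\eqref{traj}, \eqref{H}, and \eqref{obs}--\eqref{series}, and its error obeys the uniform bound \eqref{bound}. For unequal masses, precession enters only through the constants \eqref{constants}. For nearly equal masses it is controlled by the area \eqref{area}. For BHs this area integrates the precession-averaged equation exactly and leads to the tilt formula \eqref{tilts}.

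These results have some limits. The reaction Hamiltonian \eqref{Hreac} has not been derived from the EC field equations. Our error bound concerns the averaged equations, and the averaging itself fails in a layer near $e=1$. Its width is of order $\nu v^5$ for aligned spins and $\nu v^3/\max(\delta,v)$ otherwise. For $\kappa_A\neq1$ and nearly equal masses we have not treated separatrix crossings. We have computed neither the harmonic amplitudes nor the rotation to the inertial frame, and we have made no numerical comparison of waveforms.

Finally, for small eccentricity and aligned spins, Ref.~\cite{Sridhar} reaches a higher PN order than we do. A template for data analysis would need such higher-order terms, starting from the spinless tail and 2PN ones. They lead to equations for the same operators $\mathcal D_k$ with new sources, and their inclusion is the natural next step.

\appendix
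\section{Averaged energy and angular momentum losses}
\label{app}

Here we obtain the polynomials in Eq.~\eqref{losses}. The Newtonian ones are $f_0=1+\frac{73}{24}z+\frac{37}{96}z^2$ and $g_0=1+\frac78z$ \cite{Peters}. Since we work to first order, the spinless and the spin corrections can be computed separately.

\subsection{Spinless terms}

Let $y^2:=x/(1-e_t^2)$. The 1PN fluxes \cite{BlanchetSchafer,Junker}, in the variables of Ref.~\cite{Arun}, are
\begin{equation}
\av{\mathcal F}=\tfrac{32}5\nu^2K\omega\,y^7\big[f_0(e_t^2)+y^2\hat f\big],\qquad
\av{\mathcal G}=\tfrac{32}5\nu^2K\omega\,y^4\big[g_0(e_t^2)+y^2\hat g\big],
\end{equation}
where, setting $e_t^2=z$ in the corrections,
\begin{align*}
\hat f&=-\tfrac{1247}{336}-\tfrac{35}{12}\nu+\big(\tfrac{10475}{672}-\tfrac{1081}{36}\nu\big)z+\big(\tfrac{10043}{384}-\tfrac{311}{12}\nu\big)z^2+\big(\tfrac{2179}{1792}-\tfrac{851}{576}\nu\big)z^3,\\
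\hat g&=-\tfrac{1247}{336}-\tfrac{35}{12}\nu+\big(\tfrac{3019}{336}-\tfrac{335}{24}\nu\big)z+\big(\tfrac{8399}{2688}-\tfrac{275}{96}\nu\big)z^2 .
\end{align*}
The 1PN relation $e_t^2=1+2EL^2+E[4-4\nu+(17-7\nu)EL^2]$ \cite{Arun} gives $e_t^2=z-\Upsilon_1v^2$ and $y^2=v^2(1+\Upsilon_2v^2)$, with
\[
\Upsilon_1=\tfrac14(17-7\nu)z(1-z),\qquad \Upsilon_2=3+\tfrac13\nu-\big(3-\tfrac53\nu\big)z .
\]
Since $K=1+3v^2$, we conclude that
\begin{equation}\label{spinless}
f_1+\nu f_2=\big(3+\tfrac72\Upsilon_2\big)f_0-\Upsilon_1f_0'+\hat f,\qquad
g_1+\nu g_2=(3+2\Upsilon_2)g_0-\Upsilon_1g_0'+\hat g .
\end{equation}

\subsection{Current quadrupole}

The function $L$ generates rotations of $\bm R$ around $\Lh$ at fixed spins, and hence at fixed $\bm B$. After two integrations by parts, the last term of Eq.~\eqref{Hreac} gives
\begin{equation}
\dot E=-\tfrac{16}{45}\nu\,B^{\langle i}\dddot R^{j\rangle}B^{\langle i}\dddot R^{j\rangle},\qquad
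\dot L=-\tfrac{16}{45}\nu\,B^{\langle i}(\Lh\times\ddot{\bm R})^{j\rangle}B^{\langle i}\dddot R^{j\rangle}.
\end{equation}
For two vectors $\bm P$ and $\bm P'$ in the orbital plane,
\[
B^{\langle i}P^{j\rangle}B^{\langle i}P'^{\,j\rangle}=\tfrac12B^2\,\bm P\cdot\bm P'+\tfrac16(\bm B\cdot\bm P)(\bm B\cdot\bm P').
\]
Its average over the direction of $\bm B_\perp$ is $\frac12[(\Lh\cdot\bm B)^2+\frac76B_\perp^2]\,\bm P\cdot\bm P'$. Using $\delta(\xi_1-\xi_2)=S-S^*$, we have
\begin{equation}\label{B2}
(\Lh\cdot\bm B)^2+\tfrac76B_\perp^2=\delta^2L^2-3L(S-S^*)+\tfrac94d .
\end{equation}
The first term is already contained in Eq.~\eqref{spinless}. With $u:=1/R$, Kepler motion gives $|\dddot{\bm R}|^2=u^6(4\dot R^2+L^2u^2)$ and $(\Lh\times\ddot{\bm R})\cdot\dddot{\bm R}=Lu^6$.

\subsection{Mass quadrupole and orbital averages}

By Sec.~\ref{sec:losses}, it suffices to consider aligned spins. In harmonic polar coordinates $(R,\phi)$, the equations of Sec.~3.1.1 of Ref.~\cite{DBUC}, without their spinless 1PN terms and with the quadrupoles included in $q$, are
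\[
\dot R^2=2E+2u-\tilde L^2u^2+[q-L(4S+2S^*)]u^3,\qquad \dot\phi=u^2(\tilde L+2Su),
\]
where $\tilde L:=L-ES^*=L[1+\frac12(1-z)S^*v^3]$. We measure lengths in units of $\tilde L^2$ and times in units of $\tilde L^3$, and we introduce
\begin{equation}
D_1=qv^4-(4S+2S^*)v^3,\quad D_2=2Sv^3,\quad D_3=\tfrac23S^*v^3,\quad D_4=\tfrac94dv^4-3(S-S^*)v^3 .
\end{equation}
The motion then obeys $\dot R^2=Z-(u-1)^2+D_1u^3$ and $\dot\phi=u^2(1+D_2u)$. By Eq.~\eqref{zdef},
\begin{equation}
Z:=1+2E\tilde L^2=z-(1-z)D_1+z(1-z)S^*v^3 .
\end{equation}

Let $\zeta=R\,{\rm e}^{{\rm i}\phi}$. By Eq.~\eqref{moments}, the independent components of the mass quadrupole are
\[
\mathsf I_2:=\frac{I_{11}-I_{22}+2{\rm i}I_{12}}\nu=(1-{\rm i}D_3\partial_t)\zeta^2,\qquad
\mathsf I_0:=\frac{I_{11}+I_{22}-2I_{33}}\nu=R^2+{\rm const}.
\]
They contribute $\frac{\nu^2}{30}\big(3|\mathsf I_2^{(3)}|^2+|\mathsf I_0^{(3)}|^2\big)$ to $\mathcal F$ and $\frac{\nu^2}5{\rm Im}\big(\bar{\mathsf I}_2^{(2)}\mathsf I_2^{(3)}\big)$ to $\mathcal G$. The derivatives are
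\begin{align*}
(\zeta^2)^{(2)}&={\rm e}^{2{\rm i}\phi}\big\{2\dot R^2-2u-2u^2-(3D_1+8D_2)u^3+{\rm i}\dot R\,(4u+2D_2u^2)\big\},\\
(\zeta^2)^{(3)}&=u^2{\rm e}^{2{\rm i}\phi}\big\{\dot R\,[(3D_1+12D_2)u^2-2]-{\rm i}[8u+6D_2u^2+(12D_1+18D_2)u^3]\big\},\\
(R^2)^{(3)}&=u^2\dot R\,(3D_1u^2-2).
\end{align*}
Adding the current quadrupole and dropping total time derivatives, we obtain the losses
\begin{subequations}
\begin{align}
-\frac{5\dot E}{32\nu u^2}={}&u^4+\tfrac1{12}u^2\dot R^2+D_1\big(3u^6-\tfrac14u^4\dot R^2\big)+D_2\big(\tfrac32u^5+\tfrac92u^6-\tfrac34u^4\dot R^2\big)\notag\\
&+D_3\big(\tfrac12u^5+\tfrac72u^6-\tfrac14u^4\dot R^2\big)+\tfrac1{36}D_4\big(u^6+4u^4\dot R^2\big),\\
-\frac{5\dot L}{32\nu u^2}={}&\tfrac12u^2+\tfrac12u^3-\tfrac14u\dot R^2+D_1\big(\tfrac32u^4+\tfrac34u^5-\tfrac98u^3\dot R^2\big)\notag\\
&+D_2\big(\tfrac38u^3+\tfrac72u^4+\tfrac98u^5-\tfrac14u^2\dot R^2-\tfrac{21}8u^3\dot R^2\big)
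+D_3\big(4u^4+\tfrac14u^2\dot R^2\big)+\tfrac1{36}D_4u^4 .
\end{align}
\end{subequations}

Since $u^2\dd t=-\dd u/\dot R$, integrals over a radial period are contour integrals around the two turning points. Expanding them in $D_1$ gives
\begin{equation}
\oint u^{j+2}\frac{\dd t}{2\pi}=M_j+D_1M_{j+3}',\qquad
\oint u^{j+2}\dot R^2\frac{\dd t}{2\pi}=\frac12\int_0^ZM_j\,\dd Z+\frac{D_1}2M_{j+3},
\end{equation}
where
\[
M_j(Z):=\int_0^{2\pi}(1+\sqrt Z\cos\chi)^j\,\frac{\dd\chi}{2\pi}=\sum_i\binom j{2i}\binom{2i}i\Big(\frac Z4\Big)^i .
\]
Returning to the original units, we find
\begin{equation}
f=\Big(\frac L{\tilde L}\Big)^7\Big[f_0(Z)+\sum_{i=1}^4D_i\mathsf F_i\Big],\qquad
g=\Big(\frac L{\tilde L}\Big)^4\Big[g_0(Z)+\sum_{i=1}^4D_i\mathsf G_i\Big],
\end{equation}
with
\begin{align*}
\mathsf F_1&=\tfrac{325}{24}+\tfrac{293}6z+\tfrac{1493}{64}z^2+\tfrac{59}{64}z^3,&
\mathsf G_1&=\tfrac{67}8+\tfrac{237}{16}z+\tfrac{63}{32}z^2,\\
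\mathsf F_2&=6+\tfrac{327}8z+\tfrac{441}{16}z^2+\tfrac{87}{64}z^3,&
\mathsf G_2&=5+\tfrac{61}4z+\tfrac{77}{32}z^2,\\
\mathsf F_3&=4+\tfrac{229}8z+\tfrac{327}{16}z^2+\tfrac{69}{64}z^3,&
\mathsf G_3&=4+\tfrac{97}8z+\tfrac{49}{32}z^2,\\
\mathsf F_4&=\tfrac1{36}\big(1+\tfrac{19}2z+\tfrac{69}8z^2+\tfrac9{16}z^3\big),&
\mathsf G_4&=\tfrac1{36}\big(1+3z+\tfrac38z^2\big).
\end{align*}
We finally collect the coefficients of $S$, $S^*$, $q$, and $d$, and add Eq.~\eqref{spinless}. This yields the $g_P$ of Table~\ref{tab} and
\begin{align*}
f_1&=\tfrac{3289}{336}+\tfrac{3721}{112}z+\tfrac{1161}{128}z^2+\tfrac{2393}{5376}z^3,&
f_2&=-\tfrac74-\tfrac{1471}{96}z-\tfrac{1123}{96}z^2-\tfrac{37}{64}z^3,\\
f_3&=-\tfrac{361}{12}-\tfrac{2963}{24}z-\tfrac{4031}{96}z^2-\tfrac{65}{64}z^3,&
f_4&=-\tfrac{87}4-\tfrac{1383}{16}z-\tfrac{1717}{64}z^2-\tfrac12z^3,\\
f_5&=\tfrac{21}2+\tfrac{2453}{48}z+\tfrac{4627}{192}z^2+\tfrac{59}{64}z^3,&
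f_6&=\tfrac1{16}+\tfrac{19}{32}z+\tfrac{69}{128}z^2+\tfrac9{256}z^3 .
\end{align*}
The $b_P$ follow from Eq.~\eqref{bdef}.

\end{document}
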